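\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Nearly Optimal Bounds for the Flat Wall Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Flat Wall Theorem of Robertson and Seymour, if a graph without a $K_t$-minor contains a wall of size $f(w,t)$, then some sub-wall of size $w$ becomes flat when a small set $A$ of vertices is deleted. Chuzhoy proved this with $f(w,t)=O(t(t+w))$ and the optimal bound $|A|\le t-5$. We keep $|A|\le t-5$ and show that
\[
f(w,t)=O\Big(tw\Big(1+\frac{\log\log t}{\log w}\Big)\Big)
\]
suffices. We also show that size $\Omega(tw)$ is necessary, whatever bound is placed on $|A|$. Hence our bound is optimal up to a constant factor when $w\ge(\log t)^{\eps}$ for a fixed $\eps>0$, and up to a factor $O(\log\log t)$ otherwise. In graphs of bounded degree the same upper bound holds with $A=\emptyset$.
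\end{abstract}

\section{Introduction}

Start with a grid of $h$ rows and $2h$ columns, remove alternate vertical edges to get the pattern of brickwork, and remove the vertices of degree one. Any subdivision of this graph is a \emph{wall of size $h$}. A large wall certifies large treewidth, but it says little about the rest of the graph. Roughly speaking, a wall is \emph{flat} if everything attached to its interior can be drawn in a disc, apart from pieces cut off by at most three vertices.

The Flat Wall Theorem of Robertson and Seymour~\cite{RS} concerns a graph $G$ with a wall of size $f(w,t)$. It provides either a $K_t$-minor, or a set $A$ whose size is bounded in terms of $t$ and a sub-wall of size $w$ that is flat in $G\setminus A$. Giannopoulou and Thilikos~\cite{GT} reached the optimal bound $|A|\le t-5$. Kawarabayashi, Thomas and Wollan~\cite{KTW} obtained $f(w,t)=O(t^{24}(t^2+w))$ with $|A|=O(t^{24})$. Chuzhoy~\cite{Chu} then proved $f(w,t)=O(t(t+w))$ with $|A|\le t-5$, which to our knowledge is the best published bound. A later version for meshes~\cite{GSW} has a linear-time algorithm but larger bounds. Chuzhoy also proved a lower bound of $\Omega(tw)$ for the case where nothing may be deleted. For fixed $w$, her two bounds differ by a factor of $t$.

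We reduce this factor to $\log\log t$, and remove it once $w$ is at least a fixed power of $\log t$. With logarithms to base $2$, put
\[
\lambda(t,w)=1+\frac{\log\log t}{\log w}.
\]
We prove the theorem with $f(w,t)=O(tw\lambda(t,w))$ and $|A|\le t-5$. We also prove a lower bound of $\Omega(tw)$ that allows deletions. We believe that $O(tw)$ is the truth for all $w$, but we have not been able to prove this when $w=(\log t)^{o(1)}$. Unlike~\cite{Chu}, we make no algorithmic claims.

As in~\cite{KTW,Chu}, we cut the wall into tiles and look for an obstruction to flatness in each. An obstruction is a cross, a jump to another part of the wall, or a set of $t-4$ apex vertices. Chuzhoy leads all $t$ branch sets of the clique past each of $\Theta(t^2)$ obstructions. This needs tiles of side $\Omega(t)$, and it is the source of her term $t^2$. Our tiles have side $O(w)$, so only a few branch sets can visit any one of them.

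We therefore build many small cliques and assemble them. A lemma of Matou\v{s}ek~\cite{Mat} on Lipschitz maps, recast for grid minors, shows that the assembly loses only a constant factor. Crosses and short cycles of jumps give small cliques directly. If there are few short cycles, we find complete bipartite minors inside expanders formed by the jumps. These minors may be scattered over the wall, and a recursive construction attaches them to squares. The factor $\lambda$ is the threshold between short and long cycles, and it enters only in the treatment of jumps. For the apex vertices we combine a contraction argument of Norin and Postle~\cite{NP} with a random family of parallel paths.

\paragraph{Organization.}
Section~\ref{sec:pre} gives the definitions and the formal statements. Section~\ref{sec:grid} collects constructions in grids. Sections~\ref{sec:gad}--\ref{sec:jump} deal with jumps, and Section~\ref{sec:apex} with apex vertices. The upper bounds are proved in Section~\ref{sec:main}, and the lower bound in Section~\ref{sec:low}.

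\section{Preliminaries and Statements of the Main Theorems}\label{sec:pre}

\subsection{Walls, Grids and Meshes}

Our terminology for walls is that of~\cite{Chu}. In particular, the rows and columns of a \emph{sub-wall} of $W$ are sub-paths of rows and columns of $W$. The \emph{pegs} of a wall correspond to the boundary vertices of degree two before subdivision, and they include the four corners.

A wall $W^*$ is \emph{flat} in $G$ if $G$ has a separation $(X,Y)$ with the following properties. First, $W^*\subseteq Y$. Second, $Z=V(X\cap Y)$ lies on the boundary cycle of $W^*$ and contains a choice of pegs. Third, some $Z$-reduction of $Y$ can be drawn in a disc with $Z$ on its boundary, in the order given by that cycle. A $Z$-reduction repeatedly replaces a part that is cut off from $Z$ by at most three vertices, and that connects them, by a clique on these vertices. A model of $K_t$ is \emph{grasped} by $W$ if each branch set meets $t$ rows or $t$ columns of $W$.

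Let $\Gamma_n$ be the grid on $[n]^2$. Distances in it are $\ell_\infty$-distances. A \emph{square} of side $r$ is a sub-grid on $r$ consecutive rows and columns. It is \emph{dyadic} if $r$ is a power of two and the square belongs to the standard tiling by squares of side $r$. We write $3Q$ for the square concentric with $Q$ and three times as wide, and similarly for other factors.

A \emph{mesh} of size $n$ is a graph partitioned into the branch sets of a model of $\Gamma_n$. We call these sets \emph{nodes}, and usually treat them as vertices. A wall of size $n$ is a mesh of size $n$ in which node $(i,j)$ contains the intersection of row $i$ and column $j$.

To \emph{thin} a mesh, keep some rows and equally many columns, called \emph{corridors}. Absorb each stretch of a corridor between crossings, or between a crossing and the boundary, into an adjacent crossing. This gives a smaller mesh. The rectangles left between the corridors are \emph{rooms}, and they are not part of the new mesh.

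A model of $K_k$ is \emph{rooted} if each branch set contains a boundary node. It is \emph{wide} if each branch set contains nodes from $k$ rows or from $k$ columns. Both properties pass from a thinned mesh to the original one, and a wide model in a wall is grasped. If a model is rooted in a square surrounded by $k$ unused layers of the mesh, then straight outward rays make it wide and rooted in the whole mesh.

We omit roundings that do not matter. In a statement with a density parameter $\delta$, the letters $c$ and $C$ denote positive constants that depend only on $\delta$ and may change from line to line. We often use Vitali's observation: a finite family of squares or discs has a disjoint subfamily covering at least a ninth of its union.

\subsection{Statements of the Main Theorems}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\ge5$ and $w\ge2$, and let $W$ be a wall of size at least $Ctw\lambda(t,w)$ in a graph $G$. Then either $G$ has a model of $K_t$ grasped by $W$, or there are a set $A$ of at most $t-5$ vertices and a sub-wall of $W$ of size $w$ that is disjoint from $A$ and flat in $G\setminus A$.
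\end{theorem}

\begin{theorem}\label{thm:deg}
For graphs of maximum degree $\Delta$, Theorem~\ref{thm:main} holds with $A=\emptyset$ and with $C$ depending only on $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:low}
There is $c>0$ such that, for all $t,w\ge1/c$ and all $a$, some graph $G$ of maximum degree $4$ with no $K_t$-minor has a wall $W$ of size at least $ctw$ with the following property. If $|A|\le a$, then no sub-wall of $W$ of size $w$ is flat in $G\setminus A$.
\end{theorem}

\subsection{Tools}

\begin{lemma}[{\cite[Lemma 5.1]{Chu}}]\label{lem:flat}
Let $B$ be a wall of size $w+2$ in $G$. Let $(X,Y)$ be a separation of $G$ such that $B\subseteq X$ and $X\cap Y$ lies on the boundary of $B$. If $X$ has no two disjoint paths joining the two pairs of opposite corners of $B$, then some sub-wall of $B$ of size $w$ is flat in $G$.
\end{lemma}

This is stated in~\cite{Chu} for connected $G$. Any other components can be put on the outer side of the flat wall.

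Gallai's theorem~\cite{Gal} says that, for a vertex set $T$, there are either $k$ disjoint paths with distinct ends in $T$, or at most $2k-2$ vertices meeting all such paths.

Haxell's theorem~\cite{Hax} concerns families $\mathcal F_1,\dots,\mathcal F_m$ of sets of size at most $\ell$. It gives pairwise disjoint representatives provided that, for each nonempty $I\subseteq[m]$, no set of at most $(2\ell-1)(|I|-1)$ elements meets every member of $\bigcup_{i\in I}\mathcal F_i$.

\begin{lemma}\label{lem:select}
Let $F_1,\dots,F_m$ be random sets of size at most $\ell$, with $\sum_i\Pr[e\in F_i]\le1/(2\ell)$ for every element $e$. Then we can choose a possible value of each $F_i$ so that the chosen sets are disjoint.
\end{lemma}
\begin{proof}
If $Y$ meets every possible value of $F_i$ for all $i\in I$, then $|I|\le|Y|/(2\ell)$. So Haxell's theorem applies.
\end{proof}

The \emph{conductance} of a multigraph is the least ratio of the size of a cut to the smaller of the degree sums of its two sides. Results like the next one are known; see~\cite{BHHS}, where Haxell's theorem is also used.

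\begin{lemma}\label{lem:route}
There is an absolute $c>0$ for which the following holds. Consider a multigraph with at most $2^L$ edges and conductance at least $\phi$, and a list of vertex pairs in which each $v$ occurs at most $c\phi^4L^{-2}\deg v$ times. Then the pairs can be joined by edge-disjoint paths.
\end{lemma}
\begin{proof}
Let $\pi$ be the stationary distribution of the lazy random walk. After $\tau=O(\phi^{-2}L)$ steps from any vertex, the walk is at each $z$ with probability at least $\pi(z)/2$~\cite{SJ}. For each pair, choose $z$ according to $\pi$, and run walks from both ends conditioned to reach $z$ at time $\tau$. This at most doubles the probability of any walk. So the expected total use of an edge is at most $2\tau c\phi^4L^{-2}\le1/(4\tau)$. Apply Lemma~\ref{lem:select} with $\ell=2\tau$.
\end{proof}

\begin{lemma}\label{lem:dec}
Suppose that an edge-weighted graph has vertex sizes that are at least $1$ and sum to at most $N$, and let $\psi>0$. Write $|U|$ for total size and $e(\cdot,\cdot)$ for total weight. Then some vertex partition cuts weight at most $\psi N\log N$ and satisfies $e(U,X\setminus U)\ge\psi\min\{|U|,|X\setminus U|\}$ for every part $X$ and every $U\subseteq X$.
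\end{lemma}
\begin{proof}
Repeatedly split a part along a violating cut, and charge the cut to the smaller side. A vertex is on the smaller side at most $\log N$ times.
\end{proof}

\section{Constructions in Grids}\label{sec:grid}

The first lemma is a version for minors of Matou\v{s}ek's combinatorial proof~\cite{Mat} of a theorem of Preiss.

\begin{lemma}\label{lem:carve}
Suppose that at least $\delta n^2$ vertices of $\Gamma_n$ are marked, and let $k=\lfloor\delta n/2\rfloor\ge1$. Then $\Gamma_n$ has a model of a grid with at least $k$ rows and $k$ columns in which every branch set contains a marked vertex. The branch sets of the first column meet the first column of $\Gamma_n$.
\end{lemma}
\begin{proof}
We maintain a grid with $a\ge k$ columns, $b\ge k$ rows and at most $(a-k)(b-k)$ unmarked vertices. A contracted vertex is marked if it contains a marked one. We are done when $a=k$ or $b=k$.

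Otherwise, order the vertices by $(x,y)\preceq(x',y')$ iff $x'-x\ge|y'-y|$. Suppose that $a-k$ unmarked vertices form a chain. Choose one vertical edge in each column, so that these edges cover the chain and their heights in adjacent columns differ by at most one. Contracting them gives a grid with $b-1$ rows and at least $a-k$ fewer unmarked vertices. An antichain of $b-k$ unmarked vertices lets us remove a column in the same way. If neither exists, there are at most $(a-k-1)(b-k-1)$ unmarked vertices, and we merge any two adjacent rows.
\end{proof}

Let $\Gamma$ be a mesh in $G$. A \emph{$k$-plug} on a square $Q$ is a model of $K_k$ in $G$ that avoids all nodes outside $Q$, and whose branch sets are matched by edges to $k$ distinct nodes just outside the sides of $Q$. Straight rays extend a plug to any larger square.

A \emph{cross} on $Q$ consists of two disjoint paths that avoid the outer ring of $Q$ and all nodes outside $Q$, and that attach to four nodes of this ring in alternating order. Cutting the ring into four arcs turns a cross into a $4$-plug.

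\begin{lemma}\label{lem:plug}
There is an absolute $c_0>0$ for which the following holds. Let $0<\delta,\eta\le1$. Suppose that a mesh of size $n$ has disjoint squares of total area at least $\delta n^2$, each of side at most $\delta n/1000$. Suppose that they carry pairwise disjoint plugs, of order at least $\max\{4,\eta r\}$ on a square of side $r$. Then there is a rooted clique model of order $\lfloor c_0\delta\eta n\rfloor$, and any two of its branch sets are adjacent inside a plug.
\end{lemma}
\begin{proof}
Let $b=\lceil2000/\eta\rceil$. We may assume that $b\le\delta n/1000$. Tile the plane by boxes of side $b$ at a random offset, and let $\Gamma'$ be the grid formed by their middle rows and columns.

If a given square $Q$ has side $r\ge b/100$, let $\hat Q$ be a smallest square of boxes containing $3Q$. At most $4(3r/b+2)\le\eta r$ edges of $\Gamma'$ leave it. If $r<b/100$, keep $Q$ only when $9Q$ lies in one box, and let $\hat Q$ be this box. This happens with probability at least $1/2$. Discard the squares near the boundary and apply Vitali's observation. For some offset we get disjoint squares $\hat Q$ of total area $\Omega(\delta n^2)$. Mark the vertices of $\Gamma'$ in them.

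Group the vertices of $\Gamma'$ into $9\times9$ blocks, so that an $\Omega(\delta)$ fraction of the blocks have a marked center. Apply Lemma~\ref{lem:carve} to the grid of blocks. Represent each edge of the resulting grid by an edge of $\Gamma'$ between the midpoints of two block sides. Give each branch set of the first column a further midpoint on the left border. Each branch set $Z$ now has at most four midpoints and a marked center $z$.

There is a fan in $Z$ from $z$ to these midpoints. Indeed, delete fewer vertices than there are midpoints, sparing $z$. In each block, an intact full line remains on each of the four sides of the center. These lines form a frame, and the frames of adjacent blocks are connected. One of the four straight rays from $z$ is intact. So is one of the four-vertex inward rays from the midpoints. Both meet a frame, so Menger's theorem gives the fan.

Let $T_i$ be the union of the fan paths and representing edges along row $i$ and column $i$ of the grid model, extended to the left boundary. The graphs $T_i$ are connected and edge-disjoint, and there are $\Omega(\delta\eta n)$ of them. Any two meet, and they meet only at marked vertices.

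For each $\hat Q$, call a boundary node of $\hat Q$ an \emph{entry} if some $T_i$ enters $\hat Q$ there. The number $h$ of entries is at most the order of the plug, and at most the width of each margin of $\hat Q\setminus Q$. We claim that the entries can be linked in $\hat Q\setminus Q$ to distinct attachment nodes of the plug.

Delete fewer than $h$ nodes. Each margin retains a full line, and these lines form a frame. One of the outward rays from the attachment nodes is intact. If $h'$ entries survive, then fewer than $h'$ other nodes were deleted. Each surviving entry has three parallel rays across its margin, starting at it and at its two neighbors on the boundary. A deleted entry lies on none of these rays, and any other node on at most two. So one of them is intact, and the claim follows from Menger's theorem.

Replace the part of each $T_i$ inside $\hat Q$ by its linking paths and the plug branch sets that they reach. The $T_i$ stay connected and become disjoint. Any two of them enter a common $\hat Q$, and so they are adjacent.
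\end{proof}

A vertex set is \emph{sparse} if every dyadic square of side $r$ contains at most $r$ of its vertices.

\begin{lemma}\label{lem:sparse}
If $Z$ is a sparse subset of a square $Q$, then $Q$ contains at least $|Z|/8$ disjoint paths from $Z$ to its boundary.
\end{lemma}
\begin{proof}
Let $X$ separate $Z$ from the boundary. Split $X$ into components, counting diagonal neighbors as adjacent. By planarity, every vertex of $Z$ lies in the bounding box of a component. The box of a component with $k$ vertices is covered by four dyadic squares of side less than $2k$. Hence $|Z|\le8|X|$, and Menger's theorem applies.
\end{proof}

The next construction is the one used for the family $\mathcal H_1$ in~\cite{Chu}.

\begin{lemma}\label{lem:switch}
Let $Z$ be a square array of vertices in a square $Q$, whose spacing and distance from the boundary are at least $10q$. For every $f:Z\to[q]$, there are disjoint parallel paths $P_1,\dots,P_q$ across $Q$, starting on its left side in this order, with $z\in P_{f(z)}$ for all $z\in Z$.
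\end{lemma}
\begin{proof}
Lead a bundle of $q$ parallel paths back and forth along the rows of the array. Before each $z$, shift the bundle by at most $q$ rows so that its $f(z)$th path passes through $z$. A shift needs only $q$ columns.
\end{proof}

\section{Attaching Scattered Gadgets to Squares}\label{sec:gad}

In this section and the next, $n$ is large in terms of $\delta$, and $L$ is a power of two with $10\log n\le L=O(\log n)$. We set
\[
S=L^{82},\qquad s=S/64,\qquad \Lambda=L^{132},\qquad g=\Lambda^{12},\qquad D=g^4 .
\]
The \emph{color} of a point of $[n]^2$ is its pair of residues modulo $g$.

Cut $\Gamma=\Gamma_{ns}$ into $N=n^2$ \emph{cells} of side $s$, indexed by $[n]^2$. The top left vertex of a cell is its \emph{port}. A \emph{gadget of strength $\beta$} is a set $P$ of cells together with a private biclique $K_{a,a}$ outside $\Gamma$, where $a\ge\beta\sqrt{|P|}$. Its \emph{terminals} are the ports of its cells and the vertices of its biclique. A \emph{wiring} is a set of new edges, at most two at each terminal, each joining two terminals of one gadget.

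\begin{theorem}\label{thm:gad}
Let $1\le\beta\le s$ be an integer. Suppose that disjoint gadgets of strength $\beta$ cover at least $\delta N$ cells, and that each consists of at least $g^3$ cells of one color. Then, for some wiring, the union of $\Gamma$, the bicliques and the wiring has a rooted clique model of order at least $c\beta n$.
\end{theorem}

\begin{proof}
Put $r_i=g\Lambda^i$ and $\rho_i=r_i/L^5$. Until Step 6, sides and areas are measured in cells. We first choose several systems of paths without regard to collisions between different systems. Step 6 separates them.

\paragraph{Step 1: units and connectors.}
The \emph{units} of level $i$ will be disjoint unions of gadgets, each with at least $gr_i^2$ cells. The units of level $0$ are the gadgets. Suppose that there are units of level $i$, and write $r=r_i$.

Group the dyadic squares of side $r$ into arrays of $L^5\times L^5$ squares. A square is \emph{eligible} if its array is complete and it is at least $4L^2$ squares away from the border of the array. A cell is \emph{live} if it lies in a unit of level $i$ and in an eligible square, and meets no window of a lower level. Windows are defined below.

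Give two units a weight equal to the number of pairs of live cells, one in each, that lie in the same square but in different rows. Apply Lemma~\ref{lem:dec} with $\psi=r^2/L^6$. The parts with at least $gr_{i+1}^2$ cells are the units of level $i+1$. The others are the \emph{final parts} of level $i$. A final part has fewer than $\Lambda^2$ units.

Now choose one eligible square uniformly from each array. A given eligible square is chosen with probability $p\ge L^{-10}$. In each chosen square, pick a uniform cell from each of its $r$ rows, and pick a uniform $\sigma\in\mathbb Z_r$. Pair the cell of row $j$ with the cell of row $\sigma-j \bmod r$. This matching is non-crossing. So the pairs of ports can be joined by paths at mutual distance at least $s$, which run along their rows and turn in the next square to the right. A path between two live cells is a \emph{connector} of level $i$.

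The \emph{hole} and the \emph{window} of a chosen square are the concentric Euclidean discs of radii $3r$ and $3L^2r$. The windows of one level are disjoint and meet $O(N/L^6)$ cells. There are at most $L$ levels, and every gadget ends in a final part.

Each pair of cells counted in a weight becomes a connector with probability $p/r^3$. The arrays contribute independently, and each contributes at most $r$ connector ends. A union of $k$ units has at least $kgr^2$ cells, and there are at most $N^k$ such unions. By Chernoff's bound we may therefore assume the following for every part $X$. Each unit $Y$ has at most $2p|Y|/r$ connector ends. Each union $U$ of units of $X$ is joined to $X\setminus U$ by at least $p\min\{|U|,|X\setminus U|\}/(2L^6r)$ connectors.

The connectors between distinct units of $X$ thus form a multigraph of conductance at least $L^{-6}/4$. Lemma~\ref{lem:route} gives:
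\begin{quote}
(R) Any list of pairs of units of $X$, in which each unit $Y$ occurs at most $|Y|/(L^{43}r_i)$ times, can be joined by paths that use distinct connectors of level $i$.
\end{quote}
Here pairs with equal ends need no connector. If $|Y|>|X|/2$, we bound the other pairs at $Y$ by counting their ends outside $Y$.

By Chernoff's bound for the choices within rows, we may also assume that each unit $Y$ of level $j$ contains at most $L|Y|/r_{j+1}$ cells picked at levels above $j$.

\paragraph{Step 2: combining bicliques.}
A \emph{request} of level $i$ is a pair of terminals, lying in one unit of level $i$, that we undertake to join. Say that $K_{\beta\rho,\beta\rho}$ has \emph{size} $\rho$ and \emph{area} $\rho^2$. Shrink the biclique of each gadget $P$ so that its size is a power of two and its area is between $|P|/4$ and $|P|$.

Let $\rho$ be a power of two. Bicliques whose sizes are smaller powers of two, and whose areas sum to $\rho^2$, tile a $\beta\rho\times\beta\rho$ adjacency matrix. Chaining their vertices by requests, along each row and each column of the matrix, gives a biclique of size $\rho$. Its vertices are chains of original vertices. Later requests use only free ends of chains, so each original vertex is in at most two requests.

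For $i=0,1,\dots$, consider each unit $Y$ of level $i$ that lies in a unit of level $i+1$. Combine its bicliques of size less than $\rho_{i+1}$ into bicliques of size $\rho_{i+1}$, using requests of level $i$. Discard the remainder, whose area is less than $\rho_{i+1}^2\le|Y|\Lambda^2/g$.

In a final part of level $i$, call a gadget \emph{small} if it has at most $\rho_i^2$ cells. Call a unit $Y$ of this part \emph{rich} if at least half of its cells are in small gadgets. A rich unit has bicliques of size $\rho_i$ with total area at least $|Y|/10$.

\paragraph{Step 3: choosing squares.}
A cell of a final part $X$ of level $i$ is \emph{dense} if its dyadic square of side $r=r_i$ contains at least $r^2/L^2$ cells of $X$.

At level $i$, only $O(N/L^3)$ cells of units are not live. At most $3N/L^2$ live cells lie in squares with fewer than $3r^2/L^2$ live cells. Any other non-dense cell of a final part of this level belongs to at least $r^2/L^2$ of the pairs cut by the partition, and at most $r^2N/L^5$ pairs are cut. Summing over the levels, only $O(N/L)$ cells of gadgets are not dense.

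The dense cells of $X$ lie in at most $g\Lambda^2L^2$ squares. A gadget has only one color, so it has at most $r^2/g^2$ cells in each square. Hence it has at most $\Lambda^2L^2r^2/g\le\rho_i^2/2$ dense cells. It follows that only $O(N/L)$ cells lie in gadgets that are not small. Let $F$ be the set of cells of rich units that meet no window. Then $F$ contains all but $O(N/L)$ cells of the gadgets.

Consider a final part $X$ and a dyadic square of side $r$ that contains at least $r^2/L^2$ of its cells. While more than $r^2/(2L^2)$ cells of $F\cap X$ remain in this square, choose a dyadic sub-square $Q$, of side $\rho$ say, that maximizes the number of remaining cells divided by $\rho^{3/2}$. Remove the set $F_Q$ of remaining cells in $Q$, and call $Q$ a \emph{candidate}. (This is a discrete Frostman selection.) Maximality gives
\begin{equation}\label{eq:fro}
\rho\ge\frac{r}{4L^4},\qquad \frac{\rho}{|F_Q|}\le\frac{4L^4}{r},\qquad
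|F_Q\cap Q'|\le\Big(\frac{\rho'}{\rho}\Big)^{3/2}|F_Q|
\end{equation}
for each dyadic $Q'\subseteq Q$ of side $\rho'$. Over all candidates, the sets $F_Q$ are disjoint and contain at least $\delta N/3$ cells.

Let $\Gamma'$ consist of every sixteenth row and column of $\Gamma$, including those through the ports, and put $s'=s/16$. For each candidate, draw $s'\rho/20$ cells from $F_Q$ uniformly and independently. A draw is \emph{bad} if it repeats another draw, or if it lies in a dyadic square of some side $\rho'$ that contains more than $s'\rho'$ draws. By~\eqref{eq:fro} and Markov's inequality, this has probability at most
\[
o(1)+\frac1{20}\sum_{\rho'}(\rho'/\rho)^{1/2}\le\frac14 .
\]
So with probability at least $1/2$, at least half of the draws are not bad. Their ports form a sparse set in $\Gamma'$. Lemma~\ref{lem:sparse} then links $h=cs\rho$ of them to one side of $Q$ by disjoint paths in $\Gamma'$. We call these the \emph{ports of $Q$}. In this event, \emph{select} $Q$ with probability $|F_Q|/(2|Q|)$.

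Let $\pi_Q$ be the overall probability that $Q$ is selected, and put $\mu(x)=\sum_{Q\ni x}\pi_Q$ for each cell $x$. Candidates are nested or disjoint, and the sets $F_Q$ are disjoint. Therefore
\[
\sum_x\mu(x)^2\le2\sum_Q\pi_Q\sum_{Q'\subseteq Q}\pi_{Q'}|Q'|\le\sum_Q\pi_Q|Q|=\sum_x\mu(x).
\]
The expected area covered by selected squares is at least $\sum_x(\mu(x)-\mu(x)^2/2)\ge\delta N/24$.

By Chernoff's bound, the following statements hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] Each unit $Y$ of level $j$ receives at most $sL^5|Y|/r_{j+1}$ draws made for final parts of higher level.
\item[(b)] For each unit $Y$ of a final part, the sum over selected $Q$ of the side of $Q$ times its number of draws in $Y$ is at most $s|Y|$.
\end{itemize}
For (a), use the middle inequality of~\eqref{eq:fro}. In (b) the mean is at most $s|Y|/2$, and each summand is at most $sr^2\le s|Y|/g$.

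Fix an outcome that satisfies (a) and (b) and covers area $cN$. Give each selected square a concentric disc of radius $6\rho$. By Vitali's observation, we can keep squares of total area $cN$ whose discs are disjoint and lie inside $\Gamma$.

\paragraph{Step 4: making plugs.}
Group the kept squares by their final part $X$ and their side. Discard the groups with fewer than $\Lambda^{10}$ squares. For each $X$, this loses area at most $L\Lambda^{10}r^2=o(|X|)$.

Independently, make each remaining square a \emph{client} with probability $1/3$, and a \emph{server} otherwise. A client takes the unit of one of its ports, chosen uniformly, as its \emph{hub}. A server numbers its $h$ paths along its side and pairs $j$ with $\sigma-j \bmod h$, for a uniform $\sigma$. It joins these pairs by disjoint paths of $\Gamma'$ inside $3Q$.

Fix a group of $m$ squares and two distinct units $Y,Y'$ of its final part. Let $h_Q(Y)$ be the number of ports of $Q$ in $Y$. Consider the number of client ports that lie in one of $Y,Y'$ and have the other as their hub. Consider also the number of server paths between $Y$ and $Y'$. Both numbers have mean
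\[
\frac23\sum_Q h_Q(Y)h_Q(Y')/h
\]
and standard deviation at most $h\sqrt m$. Assign distinct server paths to these ports as far as possible. Over all pairs of units, the expected number of ports left without a path is at most $\Lambda^4h\sqrt m=o(hm)$.

A client port is \emph{served} if it lies in its hub or has been assigned a path. By (b) and Chernoff's bound, with probability $1-o(1)$ the clients with hub $Y$ have total area at most $C|Y|$, for every $Y$. Fix such an outcome in which the clients with at least $h/2$ served ports have total area $cN$.

Every hub is rich. So, for a small enough constant power of two $\eps$, it can give each of its clients of side $\rho$ a private biclique of size $\eps\rho\ge\rho_i$, combined as in Step 2. Join $c\beta\rho$ served ports of the client to distinct vertices on one side of this biclique. Each join is either one request of level $i$, or a server path with such a request at each end.

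Regard the joins as edges for now, and contract a perfect matching in each of these bicliques. Together with the paths from the ports, this gives plugs in $\Gamma'$ with $\eta=c\beta/s$. Lemma~\ref{lem:plug} yields a rooted clique model $\mathcal M$ of order $c\beta n$, whose adjacencies are biclique edges.

\paragraph{Step 5: meeting the requests.}
Work downwards through the levels. Using (R), replace each request of level $j+1$ by an alternating sequence of requests and connectors of level $j$.

To see that (R) applies, let $Y$ be a unit of level $j$. An end in $Y$ of a request of level $j+1$ is of one of three kinds. It may be a chain end left free when the bicliques of $Y$ were combined in Step 2, and there are at most $4\beta|Y|/\rho_{j+1}$ of these. It may be an end of a connector of higher level, which we counted in Step 1. Otherwise it is counted in (a). The total is at most
\[
sL^6|Y|/r_{j+1}\le|Y|/(L^{44}r_j),
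\]
as needed. In the end all requests have level $0$, and they form a wiring.

\paragraph{Step 6: separating the paths.}
Now measure distances in the Euclidean plane containing $\Gamma$. Take concentric discs of radii $a$ and $Ka$. Let $\Phi$ collapse the inner disc to the center, map the annulus radially and linearly onto the outer disc, and fix all other points. This map is $K/(K-1)$-Lipschitz. Given curves that avoid the center, which a slight perturbation ensures, replace them by their preimages. The new curves avoid the inner disc, and their mutual distances shrink by a factor of at most $K/(K-1)$. We call this \emph{clearing} the inner disc.

Start with the components in $\Gamma'$ of the branch sets of $\mathcal M$. They are at mutual distance at least $16$. For each server, clear the inner half of its disc, with $K=2$, and then insert its paths. Next go through the levels in decreasing order. At each level, clear all holes within their windows, with $K=L^2$, and then insert the connectors.

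No port in use is moved after its path has been inserted. Indeed, client ports avoid the discs of servers, ports from $F$ avoid all windows, and connector ends avoid the windows of lower levels. The boundary of $\Gamma$ is also fixed. All mutual distances remain at least $8(1-L^{-2})^L>5$.

Replace each connected set of curves by the corners of the unit squares that it meets. We get disjoint connected subgraphs of $\Gamma$ containing the required ports and boundary vertices. Together with the wiring, they realize $\mathcal M$.
\end{proof}

\section{Constructing the Gadgets}\label{sec:link}

Cut $\Gamma=\Gamma_{nS}$ into $n^2$ \emph{blocks} of side $S$, colored as above. The \emph{core} of a block is its central square of side $0.9S$. A \emph{link} is a potential new edge between the cores of two distinct blocks of the same color. Each link has a set of \emph{resources}, which may be empty.

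\begin{theorem}\label{thm:link}
Let $1\le\ell\le L$. Let $J$ be a set of at least $\delta Dn^2$ links, no two of which join the same pair of blocks. Suppose that:
\begin{itemize}
\item each block contains at most $D$ ends of links, and each column of a block at most $D/\sqrt S$;
\item each link has at most $\ell$ resources, and each resource belongs to at most $\ell D/S^2$ links.
\end{itemize}
Then some links with pairwise disjoint resource sets, added to $\Gamma$, give a rooted clique model of order at least $cnS/\ell$.
\end{theorem}

\begin{proof}
Put $q=L^{20}$ and $M=L^{19}n^2$. Choose $M$ \emph{routing links} one after another, each uniformly among the surviving links. After each choice, remove the links that share a resource with it. Remove also the links with an end that lies in the same block as one of its ends and within $10q$ columns of that end. When a block has $q$ routing links, remove all links at this block. In total we remove at most
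\[
M\cdot O(\ell^2D/S^2+qD/\sqrt S)+2MD/q=o(Dn^2)
\]
links.

Fix a partition of the blocks. The probability that it cuts at least $|J|/2$ of the links surviving at the end, but fewer than $M/4$ routing links, is at most $e^{-M/16}$. There are at most $e^{Ln^2}$ partitions, so we may assume that this happens for none of them.

Apply Lemma~\ref{lem:dec} to the routing links, with blocks of size $1$ and $\psi=L^{17}$. At most $M/L$ routing links are cut. Hence at least $|J|/3$ surviving links lie inside parts. Keep the parts $P$ that contain at least $\delta D|P|/6$ of them. These parts cover at least $\delta n^2/3$ blocks. Each has at least $\delta D/3\ge g^3$ blocks, since there are no parallel links. Each is connected by routing links, and so has one color.

In a kept part, the routing links have minimum degree at least $L^{17}$ and conductance at least $L^{-3}$. By Lemma~\ref{lem:route}, they contain edge-disjoint paths for any list of pairs in which each block occurs at most six times.

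Thin $\Gamma$ to the last $s$ rows and columns of each block. Each block now gives a cell and a room, and the right column of the room is adjacent to the port of the cell. Inside the room, form a \emph{comb}. It consists of the left column, the top row as far as the core extends, and those columns of the core, extended up to the top row, that are more than $10q$ away from all ends of routing links. The comb contains all ends of surviving links in the block.

Run $q+2$ parallel paths along the bottom of the room, from next to its left column to next to its right column. Below each end of a routing link, raise these paths in nested arches, so that any one prescribed path passes through this end. The arches avoid each other and the comb. Thus we can connect the ends of routing links, the comb and the port according to any partition. Consequently, edge-disjoint paths of routing links yield internally disjoint connections between combs and ports.

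It remains to find the bicliques. Let $\beta=\lfloor cS/\ell\rfloor\le s$ with $c$ small, and put $\mu=2\ell^2D/S^2$. For a kept part $P$, let $a=\lceil\beta\sqrt{|P|}\rceil\ge\sqrt D$. Split $P$ into two sides joined by $E\ge\delta D|P|/12$ surviving links. By the choice of $c$, we have $E/a^2\ge4\mu$.

Label the blocks of the first side independently and uniformly from $[a]$. By Chernoff's bound, we may assume that each label is incident with at least $E/(2a)$ of these links. We may also assume that each block of the second side has at most $2\sqrt D$ neighbors with any one label. Now label the second side in the same way. The number of links for a given ordered pair of labels has mean at least $2\mu$, and it is a sum of independent terms that are at most $2\sqrt D$. Since $\mu/\sqrt D\ge L^2$, some labeling gives every pair at least $\mu$ links.

For each pair of labels in each kept part, choose one of its links uniformly. The expected use of a resource is at most $\ell D/(S^2\mu)=1/(2\ell)$. By Lemma~\ref{lem:select}, there is a choice with disjoint resource sets.

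Chaining the combs with the same side and label now gives $K_{a,a}$. These chains, together with any wiring, require at most six connections at each block. So the kept parts act as gadgets of strength $\beta$, and Theorem~\ref{thm:gad} applies.
\end{proof}

\section{Jumps}\label{sec:jump}

A \emph{jump} over a mesh is a path that meets the mesh only in its two ends, and whose ends lie in nodes at distance at least two. We distinguish its first end from its second.

\begin{theorem}\label{thm:jump}
For every $\delta>0$ there are $c>0$ and $w_0$ with the following property. Let a mesh of maximum degree at most $4$ be cut into $m^2$ square tiles of side $w\ge w_0$. Suppose that there are at least $\delta m^2$ disjoint jumps whose first ends lie in distinct tiles. Then there is a wide rooted clique model of order $\lfloor cm/\lambda(m,w)\rfloor$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. Keep a quarter of the jumps, so that their first tiles are pairwise non-adjacent, also diagonally.

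\paragraph{Step 1: spreading both ends.}
Let $K\ge20$ be large in terms of $\delta$. Thin the mesh periodically at a random offset, keeping $Kw/20$ consecutive lines out of every $Kw$ in each direction. Declare each room \emph{near} or \emph{far} by a fair coin. For some outcome, at least $\delta m^2/20$ jumps start in a near room and end in the same room or in a far room.

If a far room contains $z$ second ends, then it contains at least $(z-1)/5$ disjoint paths pairing some of them. To find these, take a rooted spanning tree, and repeatedly remove a minimal full subtree that contains two ends. Such a subtree contains at most five.

There are at most $\delta m^2/40$ rooms. So we obtain $cm^2$ disjoint paths whose ends lie in near rooms, at distance at least two from each other. Each near room meets $O(K^2)$ of them. Keep $cm^2$ paths, no two of which meet the same near room. Discard the few that have an end in a narrow outer frame, whose width is a small constant fraction of the mesh. We work inside this frame, and use its corridors at the end to make the model wide.

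Suppose that half of the paths have both ends in one room. A row or column of the room separates the two ends, and the path extends straight to the two sides parallel to that line. Absorb the four sides of the surrounding face of the thinned mesh into its four corners, in cyclic order. The corners now form a $4$-plug. Extend these plugs to disjoint squares of side $\Omega(Kw)$. Lemma~\ref{lem:plug} then gives a clique of order $cm$.

Otherwise, contract each near room into its top left corner. We get a grid with an $m_1\times m_1$ array of vertices, where $m_1\ge cm$ and the spacing is at least $w$. On this array we have a matching of $cm_1^2$ extra edges.

\paragraph{Step 2: switches.}
Let $u$ be the largest power of two with $u^3\le\min\{w,\log m\}$. It is large in terms of $\delta$. Thin again, keeping $u$ consecutive lines midway after every $u$th line of the array. Call the new mesh $\Gamma$. Its size is $m_1$.

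Call each room a \emph{switch}, and assign it to the node of $\Gamma$ along its left side. These nodes have spacing $u$. The matching defines a multigraph $H$ on the switches, with $cm_1^2$ edges and maximum degree at most $u^2$. By Lemma~\ref{lem:switch}, a switch can connect its edge ends according to any partition. Hence any edge-disjoint paths of $H$ can be realized simultaneously as new edges between the nodes assigned to their ends.

Take the parameters of Section~\ref{sec:gad}, with $nS=m_1$. Let $\ell$ be the least even integer with $u^{\ell/2}>g^2S^2D$. Then $\ell=O(\lambda(m,w))$ and $\ell\le L$. Choose a maximal family of edge-disjoint cycles of length at most $\ell$ in $H$, counting loops and pairs of parallel edges as cycles.

\paragraph{Case 1: the cycles cover half of the edges.}
Assign each cycle to one of its switches, and connect it through the others. Consider a switch to which $z\ge1$ cycles are assigned.

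If $z\ge6$, then Lemma~\ref{lem:switch} lets these cycles make $\max\{4,\lceil\sqrt z/8\rceil\}$ of its parallel paths pairwise adjacent. If $z<6$, put the ends of one cycle on the outer two of three consecutive paths. With the middle path this gives a cross. In both cases, lead the branch sets along distinct surrounding corridors. We get a plug of order at least $\max\{4,\sqrt z/8\}$ on the square of $\Gamma$ of side $u/2$ centered at the switch.

For a power of two $z\le u^2$, let $\delta_z$ be the fraction of switches that are assigned between $z$ and $2z-1$ cycles. Then $\sum_z\delta_zz/u^2\ge c/\ell$, while $\sum_z\sqrt z/u\le4$. So $\delta_z\sqrt z/u\ge c/\ell$ for some $z$. Lemma~\ref{lem:plug} gives a clique of order $cm/\ell$.

\paragraph{Case 2: they do not.}
The remaining edges form a graph of girth greater than $\ell$. Place the blocks of Section~\ref{sec:link} so that $\delta'S^2n^2$ of these edges have both ends in cores, where $\delta'>0$ depends only on $\delta$. We construct links greedily. Each will be a path of at most $\ell$ such edges, and these edges will be its resources.

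Suppose that we have fewer than $\delta'Dn^2/8$ links. Remove the edges already used $\ell D/S^2$ times, and the edges at blocks that already have $D$ links. A block contains at most $S^2$ edge ends, so more than half of the edges remain. This is more than $\delta'u^2/2$ edges per switch. Hence some subgraph has minimum degree greater than $u$.

A ball of radius $\ell/2$ in this subgraph contains at least $u^{\ell/2}$ switches. It therefore meets more than $D$ blocks of one color. Two of these blocks are not yet linked, and a path in the ball gives a new link.

A column of a block contains at most $S/u$ switches. So it receives at most $(S/u)u^2\ell D/S^2\le D/\sqrt S$ ends of links. Theorem~\ref{thm:link} gives a clique of order $cm/\ell$.
\end{proof}

\section{Apex Vertices}\label{sec:apex}

The first lemma will handle apex vertices with many neighbors in the grid, and the second those with few.

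\begin{lemma}\label{lem:curve}
For every $0<\gamma<1$ there is $c>0$ with the following property. Let $1\le k\le cm$, and let $\Omega$ be a grid with $m$ columns and between $m/3$ and $m$ rows. There is a random bundle of $k$ disjoint parallel paths in $\Omega$ such that any fixed set of at least $\gamma m^2$ vertices meets all $k$ paths with probability at least $1-e^{-c(m/k)^2}$. The bundle has at most $m^2/100$ vertices, each path meets at least $m/2$ columns, and both ends of the bundle open into an unused border of width $10k$.
\end{lemma}

\begin{proof}
Let $H$ be a power of two with $400k/\gamma\le H<800k/\gamma$. Leave a border of width $20k$, and fill the rest with horizontal strips of height $H+2k$. The bundle traverses the strips back and forth, turning in the inner half of the border. In a strip, path $i\in\{0,\dots,k-1\}$ follows the height $2i+\lfloor\varphi(x)\rfloor$. Here $\varphi=\sum_{0\le j<\log H}\varphi_j$ is chosen independently for each strip, as follows.

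Cut the strip into intervals of length $(400/\gamma)H(3/4)^j$. On each interval, $\varphi_j$ independently takes the value $0$ or $H2^{-j-1}$, each with probability $1/2$. Between intervals it changes linearly, over a length of $4H(2/3)^j$. The slope of $\varphi$ is at most $\sum_j(3/4)^j/8=1/2$, so the paths can be drawn disjointly. All but a $\gamma/5$ fraction of the columns lie outside all transitions. We call these columns \emph{steady}. In a steady column, $\varphi$ is uniform on $\{0,\dots,H-1\}$.

For an integer $0\le y<2k$, let $f(y)$ be the fraction of pairs of a strip and a steady column $x$ for which the vertex at height $y+\varphi(x)$ belongs to the given set. Let $f_j(y)$ be its expectation conditioned on $\varphi_0,\dots,\varphi_{j-1}$ in all strips. Then $f_0(y)\ge\gamma/2$. Also $f_j$ is $(2^j/H)$-Lipschitz, since it averages over $H2^{-j}$ consecutive heights.

The difference $f_{j+1}(y)-f_j(y)$ is a sum of $M_j=\Omega_\gamma((m/k)^2(4/3)^j)$ independent terms of mean zero and size $O(1/M_j)$. Put $\eps_j=\gamma/(10(j+1)^2)$. Apply Hoeffding's inequality on a net of $O(2^j/\eps_j)$ values of $y$. It shows that $|f_{j+1}(y)-f_j(y)|\le2\eps_j$ for all $j$ and $y$, except with probability
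\[
\sum_jO(2^j/\eps_j)\,e^{-\Omega(\eps_j^2M_j)}\le e^{-c(m/k)^2}.
\]
Since $2\sum_j\eps_j<\gamma/2$, we then have $f(y)>0$ for every $y$.
\end{proof}

\begin{lemma}\label{lem:light}
For all $\delta,K>0$ there is $\gamma>0$ with the following property. Let $A$ be a set of at most $\gamma n^2$ vertices outside $\Gamma_n$, each with at most $\gamma n^2$ neighbors in $\Gamma_n$. Suppose that at least $\delta n^2$ vertices of $\Gamma_n$ each have at least $x$ neighbors in $A$, where $1\le x\le\gamma^2n$. Then there is a rooted clique model of order at least $Kx$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$ and $K$, and $\gamma$ is chosen last. Call the vertices of $A$ \emph{apices}, and the given grid vertices \emph{special}. Keep exactly $x$ edges to $A$ at each special vertex, and no others.

At most $n^2/\log^2n$ apices have degree greater than $x\log^2n$. Either these apices or the others supply half of the neighbors of half of the special vertices. Change $\delta$, $K$ and $x$ by factors of at most two, and again keep exactly $x$ edges at each special vertex. We may then assume that all degrees are at most $2x\log^2n$, or that $|A|\le n^2/\log^2n$. Let $x_0$ be a large constant.

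\paragraph{Case 1: $x\le x_0$, or all degrees are at most $2x\log^2n$ and $x\le n^{1/3}$.}
Cut the grid into $m^2$ tiles, where $m=Cx^2$. Greedily choose jumps of length two through apices, with first ends in distinct tiles. Suppose that we have fewer than $\delta m^2/10$ of them.

At most $\delta xn^2/10$ edges go from the first tiles already used to $A$. At most $9\gamma n^2$ edges meet apices of degree at most $9$. At most $xm^2$ apices are adjacent to an end of a jump, and in the present case these have at most $\delta xn^2/10$ edges. Any remaining edge extends to a new jump. So Theorem~\ref{thm:jump} applies, and it gives a clique of order at least $Kx$ if $C$ is large.

\paragraph{Case 2: all degrees are at most $2x\log^2n$ and $x>n^{1/3}$.}
Place the blocks of Section~\ref{sec:link} so that the cores contain three quarters of the special vertices. A vertex of a core is \emph{available} if its block has at most $D/2$ ends of links, and its column in the block has at most $z=D/(2\sqrt S)$. We add links in stars of $z$ edges. Each star is obtained by contracting a new apex into the center of the star.

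Suppose that we have fewer than $\delta D(n/S)^2/100$ links. Then at most $\delta n^2/10$ vertices of cores are unavailable. We have used at most $2\sqrt S(n/S)^2$ apices, and they have $o(xn^2)$ edges. So some unused apex has at least $\delta x/2\ge n^{1/4}$ available neighbors. They meet more than $D$ blocks of one color. One neighbor in these blocks can therefore be linked to neighbors in $z$ others without repeating a pair of blocks.

Theorem~\ref{thm:link}, with $\ell=1$ and no resources, now gives a clique of order $cn\ge Kx$.

\paragraph{Case 3: $|A|\le n^2/\log^2n$ and $x>x_0$.}
We first turn neighborhoods into cliques, following the idea of~\cite[Section 3]{NP}. Thin the grid to every second line, so that about a quarter of the special vertices, or more, become one-vertex rooms. Degrees of apices will now count these rooms only. Call an apex \emph{small} if its degree is at most $\gamma n^2/2$, and \emph{large} otherwise.

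Whenever two small apices have at least one but fewer than $100x\log n$ common rooms, contract them and one common room into a single apex. This process loses $O(|A|x\log n)=o(xn^2)$ edges.

Next, independently with probability $1/2$, contract each room into a uniformly chosen neighboring apex. With high probability, a constant fraction of the rooms survive, and any two small apices with a common room become adjacent. Finally, while some room has two non-adjacent large neighbors, contract it into one of them. There are at most $2x/\gamma$ large apices, so this uses at most $4\gamma^2n^2$ rooms.

Contract the remaining rooms into distinct nodes of the thinned grid. Most of them have kept $2x/3$ neighbors, and so have $y=x/3$ pairwise adjacent ones. Renaming $n$, $\delta$ and $\gamma$ by constant factors, we may assume that each of $\delta n^2$ special vertices has exactly $y$ neighbors in $A$, and that these form a clique.

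Cut the grid into dyadic squares of side $n/\mu$, where $\mu$ is within a factor of two of a large constant. At least $\delta\mu^2/3$ of them avoid the boundary and have special vertices at density at least $\delta/2$. Call these squares \emph{regions}.

As long as possible, give a new region a plug of order $y/80$ that uses at most $y$ apices, and remove these apices. If half of the regions get plugs, then Lemma~\ref{lem:plug} gives a clique of order $\Omega(\delta\mu y)\ge Kx$. Suppose that they do not. At most $2\mu^2\gamma n^2$ special vertices have lost half of their neighbors, and we stop calling them special.

We treat each remaining region $Q$ separately, covering its special vertices by dyadic squares. Take an uncovered special vertex of $Q$, and let $T$ be a set of $y/2$ of its remaining neighbors. Form a network as follows. The source sends capacity $1$ to each apex of $T$. Each such apex sends infinite capacity to its neighbors in $Q$, viewed as squares of side $1$. Each dyadic square sends capacity equal to its side to its parent, where the parent of $Q$ is the sink.

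An integral flow matches a sparse subset of $Q$ into the clique $T$. By Lemma~\ref{lem:sparse}, a flow of value $y/10$ would give $Q$ a plug. So a minimum cut has value less than $y/10$. It consists of a set $T_0\subseteq T$ and of disjoint dyadic squares that cover all neighbors in $Q$ of $T\setminus T_0$. A maximum flow saturates the cut. Hence each of these squares, of side $r$ say, contains a sparse set of $r$ vertices matched to private apices of $T\setminus T_0$.

Add these squares to the cover and repeat. Later sets $T$ avoid $T\setminus T_0$, because all its neighbors in $Q$ are now covered. So there are $O(|A|/y)$ rounds, and the squares of side less than $\log n$ have total area $O(|A|\log n)=o(n^2)$. Discard them, and keep the maximal squares among the rest. These are disjoint and cover area at least $\delta|Q|/4$.

Different regions may have used the same apex. Assign each apex to a uniformly random region. With probability $1-o(1)$, a square of side $r\ge\log n$ keeps at least $r/(2\mu^2)$ of its apices. Lemma~\ref{lem:sparse} then gives it a plug of order $r/(16\mu^2)$. So for some outcome, Lemma~\ref{lem:plug} gives a clique of order $\Omega(\delta^2n/\mu^2)\ge Kx$.
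\end{proof}

\begin{theorem}\label{thm:apex}
There is $\eps>0$ with the following property. Let $t\ge5$, let $G$ contain a mesh of size $m\ge t/\eps$, and let $A\subseteq V(G)$ satisfy $|A|\le\eps m^2$. Suppose that all but $\eps m^2$ nodes are \emph{good}, meaning that they are disjoint from $A$ and have at least $t-4$ neighbors in $A$. Then $G$ has a wide model of $K_t$.
\end{theorem}

\begin{proof}
Let $\gamma_0$ be given by Lemma~\ref{lem:light} for $\delta=10^{-3}$ and $K=480$. Put $\gamma=\gamma_0/10^6$, and take $\eps$ sufficiently small.

A vertex of $A$ is \emph{heavy} if it is adjacent to at least $0.6m^2$ good nodes, \emph{light} if it is adjacent to fewer than $\gamma m^2$, and \emph{medium} otherwise. Let $U$ be the set of heavy vertices, reduced to $t-4$ vertices if there are more. Put $x=t-4-|U|$. Let $M$ be a set of $\lceil1.2x\rceil$ medium vertices if there is one (Case 1), and let $M=\emptyset$ otherwise (Case 2).

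Thin out the rows and columns whose nodes contain a vertex of $U\cup M$. This changes all densities by $O(\eps)$. We will use Lemma~\ref{lem:curve} with $k\le6t$, for the neighborhoods of the vertices of $U\cup M$. Since $m/k$ is large, the expected number of neighborhoods missed by some path is at most $2t\,e^{-c(m/k)^2}\le k/100$. We choose an outcome with at most $k/100$ such vertices, and discard them.

\paragraph{Case 1.}
Apply Lemma~\ref{lem:curve} to the whole mesh, with $k=|M|+4$. Since $\lfloor k/100\rfloor\le|M|-x$, at least $t-4$ vertices of $U\cup M$ remain.

Use the border to make the first four paths pairwise adjacent, as in~\cite{Chu}. The pairs $12,23,34,13,14$ are joined at one end of the bundle, and the pair $24$ at the other. Add each remaining vertex of $M$ to its own path among the others. These sets and the first four paths are pairwise adjacent. Each of them is adjacent to all remaining vertices of $U$.

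\paragraph{Case 2.}
Here $x\ge1$, and there are fewer than $1.2x$ medium vertices. Keep exactly $x$ neighbors outside $U$ for each good node. At least $xm^2/4$ of these adjacencies go to light vertices.

Light vertices may lie inside nodes, so we first free some of them. Group the nodes into $3\times3$ blocks at a random offset. Make a new node from the middle row, the middle column and the good corners of each block. A light vertex lies outside the new mesh with probability at least $4/9$. A new node has at most $9x$ kept neighbors, each repeated at most nine times. So for some offset, a $1/200$ fraction of the new nodes have at least $x/20$ light neighbors outside the new mesh. Each vertex of $U$ is still adjacent to a $0.59$ fraction of the nodes.

Choose a square whose side is a hundredth of that of the new mesh, which is at distance $\Omega(m)$ from the boundary, and in which the nodes with $x/20$ such light neighbors have density at least $10^{-3}$. Lemma~\ref{lem:light} gives a clique of order $24x$ rooted in this square. Keep $k=6x$ branch sets rooted on one side.

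Let $\Omega$ be the larger of the two parts of the mesh above and below the square. Each vertex of $U$ is adjacent to a constant fraction of $\Omega$. Lead the $k$ branch sets in parallel to the start of the bundle that Lemma~\ref{lem:curve} gives in $\Omega$, and add one path to each. They are now adjacent to all remaining vertices of $U$. Together with these vertices, their number is at least $|U|+5x\ge t$.

\medskip
In both cases we have used less than a twentieth of the nodes. Any two vertices of $U$ are adjacent to a common $0.18$ fraction of the nodes. As $m\ge t/\eps$, we can join each pair of remaining vertices of $U$ through a private unused node. We can also add to each of them $t$ unused neighboring nodes in distinct rows. This gives a wide model of $K_t$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:deg}}\label{sec:main}

Take $\eps$ from Theorem~\ref{thm:apex}, and take $w_0$ from Theorem~\ref{thm:jump} for $\delta=\eps/10$. Put
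\[
w'=\max\{w,w_0\}+20,\qquad m=C't\lambda(t,w),\qquad k=\delta m^2 .
\]
We have $\lambda(m,w')=O(\lambda(t,w)\log\log C')$. So for a large constant $C'$, the clique in Theorem~\ref{thm:jump} has order at least $t$. Passing to a sub-wall, we may assume that $W$ has size $mw'=O(tw\lambda(t,w))$. Suppose that $W$ grasps no model of $K_t$.

Cut $W$ into $m^2$ tiles. In tile $i$, let $B_i\subseteq N_i$ be the central sub-walls of sizes $w+2$ and $w+10$. Let $X_i$ be the set of vertices of $B_i$ that are not on its boundary. We first remove the long paths that leave these sets, in the spirit of~\cite{KTW,Chu,GSW}.

Delete $V(W)\setminus\bigcup_iX_i$ from $G$, identify each $X_i$ to a terminal, and apply Gallai's theorem. By Theorem~\ref{thm:jump}, there are no $k$ disjoint paths between terminals. So fewer than $2k$ vertices meet all such paths. Put the non-terminals among them into a set $A$, and discard the tiles of the terminals among them.

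For a remaining tile $i$, an \emph{$i$-path} is a path in $G\setminus A$ from $X_i$ to $V(W)\setminus V(B_i)$ with no inner vertex in $W$. Paths that belong to different remaining tiles can share only their last vertex. Take a maximal family of $i$-paths, for distinct $i$, whose last vertices are distinct and lie outside the respective walls $N_i$. These are disjoint jumps, so there are fewer than $k$ of them. Add their last vertices to $A$. Discard their tiles, and all tiles that meet $A$. Now $|A|\le3k$, and at most $6k$ tiles have been discarded.

For a remaining tile $i$, let $Z_i$ be the union of the components of $G\setminus(A\cup V(W))$ that have a neighbor in $X_i$. The sets $Z_i$ are disjoint. All neighbors of $X_i\cup Z_i$ lie in $A\cup V(N_i)$. Let $A_i$ be the set of those in $A$.

Call the tile \emph{crossed} if it still has an $i$-path, or if $G[V(B_i)\cup Z_i]$ has two disjoint paths joining opposite corners of $B_i$. In both cases the tile has a cross. In the first case, one or two sides of $B_i$ extend to a path across the tile that separates the ends of the $i$-path. We continue the $i$-path from both ends to the outer ring, on the two sides of this path. In the second case, we extend the four ends outwards along their rows.

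If $k$ tiles were crossed, we could discard those in a narrow outer frame and apply Lemma~\ref{lem:plug} inside the frame, with $\eta=4/w'$. This would give a wide clique model of order $\Omega(m)\ge t$. Hence all but $7k$ tiles remain and are not crossed.

For such a tile, the boundary of $B_i$ separates $X_i\cup Z_i$ from the rest of $G\setminus A_i$. By Lemma~\ref{lem:flat}, a sub-wall of $B_i$ of size $w$ is flat in $G\setminus A_i$.

Suppose that $|A_i|\ge t-4$ for all these tiles. Form a mesh of size $m$ whose nodes are the tiles, with $Z_i$ added to each tile $i$ that remains. Theorem~\ref{thm:apex} gives a model of $K_t$ grasped by $W$, a contradiction. So $|A_i|\le t-5$ for some $i$, which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:deg}, run the same argument with $\delta=1/(20\Delta)$. The sets $X_i\cup Z_i$ are disjoint, so at most $3k\Delta$ tiles have $A_i\ne\emptyset$. Since $7k+3k\Delta<m^2$, some remaining tile is not crossed and has $A_i=\emptyset$. \qed

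\section{A Lower Bound}\label{sec:low}

We prove Theorem~\ref{thm:low}. Chuzhoy's example~\cite{Chu} is a grid with isolated crosses, each of which is destroyed by one deletion. We replace each cross by many crosses along one face.

Draw a wall $W$ of size $R$ in the plane. Put $h=\lfloor w/4\rfloor$ and $M=4(a+2)$. For every $i$ divisible by $h$, draw $M$ horizontal lines between rows $i$ and $i+1$, from the first column to the last. For every $j$ divisible by $h$, call the brick between these rows and between columns $j$ and $j+1$ \emph{special}. In each special brick, draw $M$ vertical lines from the top horizontal line to the bottom one. Make every intersection a vertex. So far the graph is planar.

In a special brick, the top ends $v_1,\dots,v_M$ of the vertical lines lie on one face. Add the edges $v_{4q+1}v_{4q+3}$ and $v_{4q+2}v_{4q+4}$ for $0\le q<M/4$. The resulting graph $G$ has maximum degree $4$. It is a planar graph with at most $(R/h)^2$ vortices of width at most $3$.

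Joret and Wood~\cite[Theorem 3.1]{JW} proved that a planar graph with $p$ vortices of width at most $d$ has no clique minor of order greater than $48(d+1)\sqrt p+5$. So $G$ has no $K_t$-minor if $192R/h+5<t$. This allows $R=\Omega(tw)$.

Let $|A|\le a$, and let $W^*$ be a sub-wall of $W$ of size $w$ in $G\setminus A$. Some special brick lies between the third and the third-last rows of $W^*$, and strictly between its first and last columns. At this brick, two horizontal lines avoid $A$. So do the four vertical lines of some group with indices $4q+1,\dots,4q+4$.

Start at the first column of $W^*$, and follow the upper of the two horizontal lines to the first vertical line of the group. Go up, take the added edge, descend the third vertical line to the lower horizontal line, and follow it to the last column of $W^*$. A second path starts on the lower horizontal line, uses the second and fourth vertical lines, and ends on the upper horizontal line. These two paths are disjoint.

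Suppose that a separation $(X,Y)$ of $G\setminus A$ certifies that $W^*$ is flat. The interior of each path avoids the boundary of $W^*$ and meets an inner column of $W^*$. So both paths lie in $Y$. Extending them along the boundary gives disjoint paths in $Y$ between opposite corners of $W^*$. Such paths persist under reductions, and they cannot be drawn in a disc with the corners on its boundary in their cyclic order. This contradiction proves the theorem. \qed

\end{document}
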